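\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{definition}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{example}[thm]{Example}
\newtheorem{problem}[thm]{Problem}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}

\title[Nuclearity of Amalgamated Free Products]{Nuclearity of Amalgamated Free Products and of Separated Graph $C^*$-Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine when a full free product of separable $C^*$-algebras, amalgamated over a finite-dimensional subalgebra, is nuclear, when it is exact, and when it agrees with its reduced version for faithful expectations. The obstructions are two forbidden minors for a minor relation modelled on that of Sch\"afer and Weber. As an application, we characterize the separated graphs whose full and reduced $C^*$-algebras coincide. This settles a problem of Ara and Goodearl and corrects an earlier proposed solution.
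\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Free products with amalgamation over a finite-dimensional subalgebra are a rich source of $C^*$-algebras. Up to Morita equivalence they include the Cuntz-Krieger algebras, the noncommutative unitary groups of Brown and McClanahan, and the full $C^*$-algebras of finitely generated virtually free groups. The algebras $C^*(E,C)$ of separated graphs, introduced by Ara and Goodearl \cite{AG} and by Duncan \cite{Dun10}, are built in the same way. Some of these algebras are nuclear, while others are not even exact.

Free products of finite-dimensional algebras without amalgamation were treated in \cite{AJPS}. Duncan \cite{Dun09} posed the question of exactness and nuclearity in the presence of amalgamation, and obtained partial results for matrix algebras amalgamated over diagonal subalgebras. Reduced products of exact algebras are always exact \cite{Dyk}, and sufficient conditions for their nuclearity are given in \cite{Oza,Has}. For separated graphs, Lolk \cite{Lol} characterized nuclearity of the tame quotient $\mathcal O(E,C)$. That quotient may be finite-dimensional while $C^*(E,C)$ is not exact.

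Ara and Goodearl ask in \cite[Problem 7.2]{AG} when the canonical map $C^*(E,C)\to C^*_{\mathrm{red}}(E,C)$ is an isomorphism. An answer was proposed in \cite{Dun13}, of which we use the arXiv version. According to it, an exact $C^*(E,C)$ is always a graph $C^*$-algebra, and none of its vertices carries two classes with more than one edge. Both assertions fail, see Example \ref{ex_dihedral}. The equivalence of exactness, nuclearity and $C^*(E,C)=C^*_{\mathrm{red}}(E,C)$ stated there will turn out to be true, but the graphs with these properties form a larger class than the one described there.

We study the following question, with no restriction on the factors other than separability:
\begin{center}
\textit{When is a free product over a finite-dimensional subalgebra nuclear,\\ and when does it agree with its reduced version?}
\end{center}
We answer it by a counting condition, called \emph{lightness}, on a graph built from the minimal projections of the factors. If the condition holds, the free product is a Cuntz-Pimsner algebra and inherits nuclearity and exactness from its factors. If it fails, the free product has $C^*(\F_2)$ as a subquotient.

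The method comes from the work of Sch\"afer and Weber \cite{SW} on hypergraph $C^*$-algebras. They choose their minor operations so that each one gives a subalgebra, a quotient or a Morita equivalent algebra, and then look for forbidden minors. We do this for hypergraphs whose edges carry $C^*$-algebras. Our two forbidden algebras also occur in \cite{SW}, and the proof of Proposition \ref{unfold} adapts their argument for edge cutting. Our main operation uses graph immersions in the sense of Stallings \cite{Sta}. The normalization is related to the edge reversals of \cite{Dun13} and the orientations of \cite{Lol}. Cuntz-Pimsner algebras were applied to free products in a different way in \cite{Has}.

\textbf{Section \ref{sec_main}} states the results, and \textbf{Section \ref{sec_minors}} sets up the minor relation. Light hypergraphs are normalized in \textbf{Section \ref{sec_norm}}, and their algebras are identified in \textbf{Section \ref{sec_red}}. In \textbf{Section \ref{sec_forb}} we find a forbidden minor in every other hypergraph and prove the main theorem. \textbf{Section \ref{sec_ex}} contains examples, and \textbf{Section \ref{sec_prob}} lists what remains open.

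\section{Main Definitions and Main Results}\label{sec_main}

\subsection{Notation}

Index sets are countable. Apart from von Neumann algebras, all $C^*$-algebras are separable. A \emph{subquotient} is a quotient of a subalgebra, and $A*B$ is the full unital free product. A projection $q\neq0$ in $A$ is \emph{minimal} if $qAq=\C q$. For minimal $q,q'$ the space $qAq'$ is one-dimensional if they are Murray-von Neumann equivalent, and zero otherwise. For a connected undirected graph $K$, we write $b_1(K)$ for the number of edges outside a spanning tree.

Exactness passes to subquotients, and $C^*(\F_2)$ is not exact. Nuclearity passes to quotients, hereditary subalgebras and ranges of conditional expectations. See \cite{BO} for these facts. We also use the following results.
\begin{enumerate}
\item[(R1)] If $D\subset A'\subset A$ and $D\subset B'\subset B$, then $A'*_DB'\to A*_DB$ is injective \cite[Proposition 2.2]{ADEL}.
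\item[(R2)] A reduced free product of exact $C^*$-algebras is exact \cite{Dyk}.
\item[(R3)] Let $X$ be a $C^*$-correspondence over $C$. A covariant representation of $X$ that is injective on $C$ and admits a gauge action is faithful on $\mathcal O_X$. If $C$ is nuclear (exact), then so is $\mathcal O_X$ \cite[Theorem 6.4 and Section 7]{Kat}.
\item[(R4)] Let $Q_1,Q_2$ be von Neumann algebras with faithful normal states, where $\dim Q_1\ge2$ and $\dim Q_2\ge3$. Then their free product has a direct summand that is a full diffuse factor \cite[Theorem 4.1]{Ued11}. In particular, it is not injective.
\end{enumerate}

\subsection{Main Definitions}

\begin{definition}[hypergraph of $C^*$-algebras]
A \emph{hypergraph of $C^*$-algebras} $\cA$ consists of
\begin{itemize}
\item a set $V$ of \emph{vertices} and a set $I$ of \emph{hyperedges},
\item nonempty sets $V_i\subset V$, for $i\in I$, whose union is $V$,
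\item $C^*$-algebras $A_i$, the \emph{labels}, containing $c_0(V_i)$ nondegenerately.
\end{itemize}
Its algebra $C^*(\cA)$ is the full free product of the algebras $A_i\oplus c_0(V\setminus V_i)$ amalgamated over $c_0(V)$.
\end{definition}

We call $\cA$ a hypergraph for short, and we write $p_v$ for the minimal projections of $c_0(V)$. A pair $(v,i)$ with $v\in V_i$ is an \emph{incidence}. The incidences are the edges of a bipartite graph on $V\sqcup I$, the \emph{incidence graph}.

A \emph{weighting} is a choice of faithful states $\varphi_{i,v}$ on the corners $p_vA_ip_v$. Equivalently, it is a choice of faithful conditional expectations
\[
E_i\colon A_i\to c_0(V_i),\qquad E_i(a)=\sum_v\varphi_{i,v}(p_vap_v)p_v .
\]
Weightings exist by separability. Put $A_i(v,w)=p_vA_ip_w\cap\ker E_i$. A \emph{route} is a sequence $(v_0,i_1,v_1,\dots,i_n,v_n)$ with $n\ge1$, $v_{k-1},v_k\in V_{i_k}$ and $i_k\ne i_{k+1}$. A \emph{reduced word} along this route is a product $a_1\cdots a_n$ with $a_k\in A_{i_k}(v_{k-1},v_k)$. The reduced words and the $p_v$ span a dense subspace of $C^*(\cA)$.

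There is a unique conditional expectation $\Phi\colon C^*(\cA)\to c_0(V)$ that vanishes on reduced words. The image of $C^*(\cA)$ in its GNS representation is the reduced free product $C^*_r(\cA)$. The expectation $\Phi$ is faithful on $C^*_r(\cA)$, and each $A_i$ embeds there as the range of a conditional expectation; see \cite[Section 3]{AG} and \cite[Lemma 1.1]{BD}. Let $\varphi_v$ be the state that $\Phi$ induces on $p_vC^*(\cA)p_v$.

Reduced words along different routes are orthogonal for $\Phi$. Along one route, the inner product of two words is the product of the inner products of their letters. Hence the GNS space of $\varphi_v$ has dimension at least
\begin{equation}\label{count}
1+\sum_{\text{routes from $v$ to $v$}}\ \prod_k\dim A_{i_k}(v_{k-1},v_k).
\end{equation}

Let $M_i$ be the von Neumann algebra generated by $A_i$ in the GNS representation of $E_i$. We call the weighting \emph{$W^*$-faithful} if the normal extension of each $E_i$ to $M_i$ is faithful. This is automatic for finite-dimensional labels. It also holds if each $E_i$ preserves a faithful tracial or KMS state.

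\begin{definition}[cluster]\label{def_cluster}
For an incidence put $d(v,i)=\dim p_vA_ip_v$.
\begin{enumerate}
\item A \emph{node} is a pair $(i,\kappa)$, where $\kappa$ is an equivalence class of minimal projections in $A_i$.
\item The \emph{cluster graph} is the bipartite graph on the vertices and the nodes which has an edge from $v$ to $(i,[p_v])$ whenever $d(v,i)=1$. Its connected components are the \emph{clusters}.
\item An incidence $(v,i)$ with $d(v,i)\ge2$ is a \emph{mark} of the cluster of $v$. It is a \emph{fork} if $d(v,i)=2$. In this case $p_v=q+q'$ for two inequivalent minimal projections of $A_i$, the \emph{summands} of the fork.
\item A cluster is \emph{dihedral} if it is a tree with exactly two marks, both of them forks. Each summand $q$ of such a fork $(v,i)$ determines a \emph{foot}, located at the node $(i,[q])$.
\end{enumerate}
\end{definition}

Thus every dihedral cluster has four feet. Forks in other clusters have none.

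\begin{definition}[light hypergraph]
The \emph{load} of a cluster $K$ is
\[
b_1(K)+\#\{\text{marks of }K\}+\#\{\text{feet located in }K\}.
\]
The hypergraph $\cA$ is \emph{light} if every cluster has load at most one, or else is dihedral and has load two. A weighting is \emph{balanced} if $\varphi_{i,v}(q)=\frac12$ for every summand $q$ of every fork $(v,i)$ of a dihedral cluster.
\end{definition}

\subsection{Main Results}

We write $\cB\le\cA$ if $\cB$ arises from $\cA$ by finitely many of the operations \emph{unfolding}, \emph{contraction} and \emph{cutting}, which are defined in Section \ref{sec_minors}. The two \emph{forbidden minors} are listed in Table \ref{tab}.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|c|c|c|c}
 & vertices & hyperedges & labels & $C^*$-algebra\\ \hline
$\cF_1$ & one & two & $\C^2,\ \C^3$ & $\C^2*\C^3$\\
$\cF_2$ & one & two & $\C^2,\ M_2(\C)$ & $\C^2*M_2(\C)$
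\end{tabular}
\smallskip
\caption{The Forbidden Minors}\label{tab}
\end{table}

\begin{proposition}\label{forb_alg}
The algebra $C^*(\F_2)$ is a subquotient of both $C^*(\cF_1)$ and $C^*(\cF_2)$.
\end{proposition}

\begin{proof}
The first algebra is $R=C^*(\Z_2*\Z_3)$, and $\F_2$ is a subgroup of $\Z_2*\Z_3$. As a unital $C^*$-algebra, $R$ is generated by two self-adjoint elements, hence by one element $y$ with $\|y\|<1$. The column $w=(y,(1-y^*y)^{1/2})^{\mathrm t}$ is an isometry. The projection $ww^*\in M_2(R)$ has $1-y^*y$ and $y(1-y^*y)^{1/2}$ among its entries. So $ww^*$ and $M_2(\C)$ generate $M_2(R)$, which is therefore a quotient of $C^*(\cF_2)$.
\end{proof}

\begin{thm}\label{main}
Let $\cA$ be a hypergraph of $C^*$-algebras.
\begin{enumerate}
\item If $\cA$ is not light, then $\cF_1\le\cA$ or $\cF_2\le\cA$, and $C^*(\F_2)$ is a subquotient of $C^*(\cA)$.
\item The following are equivalent:
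\begin{enumerate}
\item $C^*(\cA)$ is nuclear (exact).
\item All labels are nuclear (exact), and $\cA$ has no forbidden minor.
\item All labels are nuclear (exact), and $\cA$ is light.
\end{enumerate}
\item For any weighting, the map $C^*(\cA)\to C^*_r(\cA)$ is an isomorphism if and only if $\cA$ is light and the weighting is balanced.
\item For any $W^*$-faithful weighting, $C^*_r(\cA)$ is nuclear if and only if $C^*(\cA)$ is nuclear.
\end{enumerate}
\end{thm}

This covers every finite-dimensional amalgam. Let $D$ be a common finite-dimensional unital subalgebra of unital algebras $A_i$. Choose one minimal projection $p_v$ in each simple summand of $D$, and put $p=\sum_vp_v$. Let $\cA$ have the labels $pA_ip$, with $V_i=V$ for all $i$. The matrix units of $D$ give isomorphisms $A_i\cong eM_n(pA_ip)e$ which agree on $D$, where $e\in M_n(pDp)$ is a full projection. Hence
\[
\ast_D\,A_i\cong eM_n(C^*(\cA))e .
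\]
This isomorphism respects the free product expectations. So Theorem \ref{main} decides nuclearity, exactness and equality with the reduced product for $\ast_D\,A_i$. In particular, it answers the question of \cite{Dun09}.

Next, recall from \cite{AG} that a \emph{separated graph} $(E,C)$ is a directed graph together with a partition $C_v$ of $s^{-1}(v)$ for every vertex $v$. We put $C=\bigsqcup_vC_v$. The graph is \emph{finitely separated} if all classes $X\in C$ are finite. Let $U$ be the undirected multigraph on $E^0$ formed by the edges $e$ with $\{e\}\in C$, loops included. For a component $K$ of $U$ set
\[
C(K)=\{X\in C_v: v\in K,\ |X|\ge2\},\qquad \ell(K)=b_1(K)+|C(K)| .
\]
Call $K$ \emph{exceptional} if it is a tree and $C(K)$ consists of exactly two classes, each with two elements. The four edges in these classes are also called exceptional.

\begin{corollary}\label{sep}
For a separated graph $(E,C)$ the following are equivalent:
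\begin{enumerate}
\item Every non-exceptional component $K$ of $U$ has $\ell(K)\le1$, and the ranges of the exceptional edges lie in pairwise different components, each of which has $\ell=0$.
\item $C^*(E,C)$ is nuclear.
\item $C^*(E,C)$ is exact.
\item $C^*(\F_2)$ is not a subquotient of $C^*(E,C)$.
\end{enumerate}
If $(E,C)$ is finitely separated, they are also equivalent to each of the following:
\begin{enumerate}
\setcounter{enumi}{4}
\item The canonical map $C^*(E,C)\to C^*_{\mathrm{red}}(E,C)$ is an isomorphism.
\item $C^*_{\mathrm{red}}(E,C)$ is nuclear.
\end{enumerate}
\end{corollary}

The theorem and the corollary are proved in Section \ref{sec_proof}.

\section{Minors}\label{sec_minors}

\subsection{Definition and Main Result of this Section}

A graph morphism is an \emph{immersion} if it is injective on the set of neighbours of each point.

\begin{definition}[minor]
A hypergraph $\cB$ is obtained from $\cA$ by one of the \emph{minor operations} in the following situations.
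\begin{enumerate}
\item \emph{Unfolding.} Let $\cT$ be a finite bipartite graph on $W\sqcup J$ without isolated points. Let $f$ be an immersion of $\cT$ into the incidence graph of $\cA$ with $f(W)\subset V$ and $f(J)\subset I$. Then $\cB$ has incidence graph $\cT$ and labels
\[
B_j=e_jA_{f(j)}e_j,\qquad e_j=\sum_{w\in W_j}p_{f(w)} ,
\]
where $W_j$ is the set of neighbours of $j$ and $p_w\in B_j$ is $p_{f(w)}$.
\item \emph{Contraction.} The hyperedges in a set $J\subset I$ are replaced by one hyperedge on $\bigcup_{j\in J}V_j$. Its label is the $C^*$-algebra of the hypergraph formed by $J$.
\item \emph{Cutting.} One label $A_i$ is replaced by a quotient of a subalgebra containing $c_0(V_i)$, where no $p_v$ is sent to zero.
\end{enumerate}
\end{definition}

For injective $f$, unfolding deletes vertices and hyperedges. In general it may also use a vertex or a hyperedge several times. A weighting of $\cA$ induces a weighting of every unfolding.

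\begin{thm}\label{minor_thm}
The algebra $C^*(\cB)$ is
\begin{itemize}
\item a subalgebra of a matrix algebra over $C^*(\cA)$ in the case of unfolding,
\item isomorphic to $C^*(\cA)$ in the case of contraction,
\item a subquotient of $C^*(\cA)$ in the case of cutting.
\end{itemize}
Consequently, exactness of $C^*(\cA)$ passes to all minors of $\cA$.
\end{thm}

\subsection{Unfolding}

\begin{proposition}[unfolding]\label{unfold}
Let $\cB$ be the unfolding of $\cA$ along $f$. There is an embedding
\[
\iota\colon C^*(\cB)\to C^*(\cA)\otimes B(\ell^2W),\qquad \iota(b)=b\otimes e_{ww'}\quad\text{for }b\in p_wB_jp_{w'} .
\]
For $w\in W$ and $v=f(w)$ it restricts to a unital embedding
\[
\iota_w\colon p_wC^*(\cB)p_w\to p_vC^*(\cA)p_v,
\]
and $\varphi_v\circ\iota_w=\varphi_w$ for every weighting.
\end{proposition}

\begin{proof}
Since $f$ is injective on $W_j$, the formula defines a $*$-homomorphism on $B_j$. It sends $p_w$ to $p_{f(w)}\otimes e_{ww}$, whichever $j$ is used. So $\iota$ exists by the universal property.

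Let $\sigma$ be a faithful unital representation of $C^*(\cB)$ on a separable space $\bigoplus_wH_w$, where $H_w$ is the range of $\sigma(p_w)$. Induce $\sigma|_{B_j}$ from the corner $B_j$ to $A_{f(j)}$. This gives a nondegenerate representation $\pi_j$ in which $\pi_j(p_{f(w)})$ has range $H_w$ for $w\in W_j$, and in which $B_j$ acts by $\sigma$.

For $i\in I$, let $\rho_i$ be the direct sum of the $\pi_j$ with $f(j)=i$ and of countably many copies of a faithful nondegenerate separable representation of $A_i$. Fix $v\in V_i$. As $f$ is an immersion, each $w\in f^{-1}(v)$ lies in at most one hyperedge above $i$. The spaces $H_w$ for which there is one are mutually orthogonal subspaces of the range of $\rho_i(p_v)$, and their joint complement there is infinite-dimensional. We may therefore identify this range with
\[
L_v=\ell^2\oplus\bigoplus_{f(w)=v}H_w
\]
by a unitary that is the identity on those $H_w$.

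The space $L_v$ does not depend on $i$. So the $\rho_i$ combine to a representation $\rho$ of $C^*(\cA)$ on $\bigoplus_vL_v$. For $b\in p_wB_jp_{w'}$, the operator $\rho(b)$ agrees with $\sigma(b)$ on $H_{w'}$. Hence $\bigoplus_wH_w\otimes\delta_w$ is invariant under $(\rho\otimes\mathrm{id})\circ\iota$ and carries $\sigma$. Thus $\iota$ is injective.

Finally, an immersion maps routes to routes, and $B_j(w,w')=A_{f(j)}(f(w),f(w'))$. So $\iota_w$ maps reduced words to reduced words and preserves the states.
\end{proof}

\begin{proof}[Proof of Theorem \ref{minor_thm}]
Unfolding is covered by Proposition \ref{unfold}. Contraction does not change the universal property. For cutting,  write $C^*(\cA)$ as the free product over $c_0(V)$ of $A_i\oplus c_0(V\setminus V_i)$ with the product of all other factors. Passing to a subalgebra of $A_i$ gives a subalgebra by (R1), and passing to a quotient gives a quotient.
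\end{proof}

\section{Normalization}\label{sec_norm}

In a light hypergraph, almost every vertex can be assigned to one hyperedge in such a way that it is a minimal projection in all the others. The exceptions lie on the \emph{spines}. The spine of a dihedral cluster is the path between the vertices of its two forks. It may be a single vertex.

\begin{lemma}\label{normal}
Let $\cA$ be light. There are pairwise disjoint sets $O_i\subset V_i$ whose union consists of all vertices not on a spine, and which have the following property. Let $q_i$ be the multiplier $\sum_{v\in V_i\setminus O_i}p_v$ of $A_i$. Then $q_iA_iq_i$ is the closed span of
\begin{itemize}
\item the projections $p_v$ with $v\in V_i\setminus O_i$,
\item the summands of the forks $(v,i)$ of dihedral clusters,
\item the spaces $p_vA_ip_w$, where $v,(i,\kappa),w$ are consecutive on a spine.
\end{itemize}
\end{lemma}

\begin{proof}
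\underline{Step 1} Each vertex $v$ not on a spine selects one incidence. Recall that the edges of a cluster $K$ are incidences. By lightness there are four cases.
\begin{itemize}
\item $K$ is a tree with exactly one mark $(v_0,i_0)$. Then $v_0$ selects this mark. Every other vertex selects the first edge of its path to $v_0$.
\item $K$ is a tree without marks. Choose a node as its root, taking the location of the foot if $K$ contains one. Every vertex selects the first edge of its path to the root.
\item $K$ has exactly one cycle and no marks. Orient the cycle. Vertices on the cycle select their outgoing edge. The others select the first edge of their path to the cycle.
\item $K$ is dihedral. Vertices off the spine select the first edge of their path to the spine.
\end{itemize}
Let $O_i$ be the set of those $v$ that select $(v,i)$. The only unselected marks are the forks of dihedral clusters. At a node on a spine, exactly the two spine edges are unselected. Every other node has at most one unselected edge. A node at which a foot is located is a root, so it has no unselected edge. It also carries no second foot, by lightness.

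\underline{Step 2} Let $v\in V_i\setminus O_i$. By Step 1, either $p_v$ is minimal in $A_i$, or $(v,i)$ is a fork of a dihedral cluster. This describes $p_vA_ip_v$.

Now let $v\neq w$ lie in $V_i\setminus O_i$ and suppose $p_vA_ip_w\ne0$. Then $p_v$ and $p_w$ dominate minimal projections of the same class $\kappa$. If one of $(v,i)$ and $(w,i)$ were a fork, then $(i,\kappa)$ would carry a foot together with an unselected edge or a second foot. This is impossible. So both incidences are unselected edges at $(i,\kappa)$, and they lie on a spine.
\end{proof}

\section{Reduction to a Cuntz-Pimsner Algebra}\label{sec_red}

Throughout this section, $\cA$ is light and carries a weighting. We use the sets $O_i$ and the projections $q_i$ of Lemma \ref{normal}.

\subsection{Dihedral Clusters}

For a dihedral cluster $K$, let $Z_K\subset C^*(\cA)$ be generated by the summands of its forks and the spaces $p_vA_ip_w$ along its spine.

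\begin{lemma}\label{dihedral}
If the spine of $K$ has $n$ vertices, then $Z_K\cong M_n(\C^2*\C^2)$. The quotient map onto $C^*_r(\cA)$ is injective on $Z_K$ if and only if all four summands have weight $\frac12$.
\end{lemma}

\begin{proof}
The spine, extended at its ends by the two forks, is immersed in the incidence graph. The corresponding unfolding $\cB$ is a chain of $n-1$ hyperedges labelled $M_2(\C)$, with one hyperedge labelled $\C^2$ at each end. Clearly $C^*(\cB)\cong M_n(\C^2*\C^2)$.

Let $v$ be the vertex of the first fork, and let $e$ be one of its summands. Let $s$ be a product of partial isometries along the spine, and put $e'=sqs^*$ for a summand $q$ of the second fork. Then $Z_K\cong M_n(C^*(p_v,e,e'))$. By Proposition \ref{unfold}, $C^*(p_v,e,e')\cong\C^2*\C^2$.

Alternating products of centred elements of $C^*(p_v,e)$ and $C^*(p_v,e')$ are reduced words. So $e$ and $e'$ are free for $\varphi_v$. Since $\Phi$ is faithful on $C^*_r(\cA)$, we have to decide when $\varphi_v$ is faithful on $\C^2*\C^2$. Put $\alpha=\varphi_v(e)$ and $\beta=\varphi_v(e')$.

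If $\alpha=\beta=\frac12$, then $\varphi_v$ is the canonical trace of the amenable group $\Z_2*\Z_2$, so it is faithful. Conversely, the spectrum of $ee'e$ in $\C^2*\C^2$ is $[0,1]$. By \cite[Example 3.6.7]{VDN}, its distribution is supported in $\{0,1\}\cup[t_-,t_+]$, where
\[
t_\pm=\Bigl(\sqrt{\alpha(1-\beta)}\pm\sqrt{\beta(1-\alpha)}\Bigr)^2 .
\]
Faithfulness forces $t_-=0$ and $t_+=1$. This means $\alpha=\beta$ and $\alpha+\beta=1$.
\end{proof}

\subsection{The Correspondence}

\begin{proposition}\label{pimsner}
The algebra $C^*(\cA)$ is the Cuntz-Pimsner algebra of a correspondence over
\[
C=\bigoplus_{i\in I}(1-q_i)A_i(1-q_i)\ \oplus\bigoplus_{K\text{ dihedral}}Z_K .
\]
It is nuclear (exact) if all labels are. The map $C^*(\cA)\to C^*_r(\cA)$ is injective if and only if the weighting is balanced.
\end{proposition}

\begin{proof}
\underline{Step 1} Put $C_i=(1-q_i)A_i(1-q_i)$ and $Y_i=(1-q_i)A_iq_i$. The algebras $C_i$ and $Z_K$ are supported on disjoint sets of vertices. So they generate a copy of $C$ inside $C^*(\cA)$. It contains $c_0(V)$, and by Lemma \ref{normal} it contains every $q_iA_iq_i$.

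Let $X$ be the closed span of $\bigcup_iY_iC$. It contains each $Y_i$. We have
\[
C_iY_i\subset Y_i,\qquad Y_i^*Y_i\subset q_iA_iq_i\subset C,\qquad Z_KY_i=0,
\]
and $C_jY_i=0=Y_j^*Y_i$ for $j\ne i$. Hence $CX\subset X$, $XC\subset X$ and $X^*X\subset C$. Thus $X$ is a correspondence over $C$. The inclusions form a representation of $X$ that is injective on $C$ and generates $C^*(\cA)$.

\underline{Step 2} We show that this representation is covariant. Let $\lambda$ be the left action of $C$ on $X$, and let
\[
J_X=\lambda^{-1}(\mathcal K(X))\cap(\ker\lambda)^\perp
\]
be Katsura's ideal. The representation identifies $\mathcal K(X)$ with $\overline{\mathrm{span}}\,XX^*$. So it suffices to prove $J_X\subset\overline{\mathrm{span}}\,XX^*$.

The ideal $J=\bigoplus_i\overline{\mathrm{span}}\,Y_iY_i^*$ of $C$ lies in $\overline{\mathrm{span}}\,XX^*$, and $JX$ is dense in $X$. If $(u_n)$ is an approximate unit of $J$, then $\lambda(u_n)k\to k$ for every $k\in\mathcal K(X)$. Since $\lambda$ is isometric on the ideal $J_X$, every $c\in J_X$ satisfies
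\[
\|u_nc-c\|=\|\lambda(u_n)\lambda(c)-\lambda(c)\|\to0 .
\]
Thus $c\in J$, as required.

\underline{Step 3} For $z\in\C$ with $|z|=1$, conjugate each $A_i$ by the unitary multiplier $z(1-q_i)+q_i$. These automorphisms fix $c_0(V_i)$ and preserve $E_i$. They therefore define a circle action on $C^*(\cA)$ that preserves $\Phi$ and descends to $C^*_r(\cA)$. The action fixes $C_i$ and $q_iA_iq_i$, hence $C$, and it multiplies $X$ by $z$. So it is a gauge action.

By (R3) we obtain $C^*(\cA)\cong\mathcal O_X$. If the labels are nuclear (exact), then so is $C$, and hence so is $\mathcal O_X$. Again by (R3), the map onto $C^*_r(\cA)$ is injective exactly when it is injective on $C$. It is injective on each $C_i\subset A_i$. Lemma \ref{dihedral} now finishes the proof.
\end{proof}

\section{Hypergraphs That Are Not Light and the Forbidden Minors}\label{sec_forb}

\subsection{Thick Wedges}

Fix a weighting of $\cA$.

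\begin{definition}[thick wedge]
A \emph{thick wedge} in $\cA$ is an unfolding $\cB$ which is the union of two hypergraphs $\cB_1,\cB_2$ such that
\begin{itemize}
\item $\cB_1$ and $\cB_2$ share one vertex $w$ and no hyperedge,
\item for $k=1,2$ the GNS space of $\varphi_w$ on $N_k=p_wC^*(\cB_k)p_w$ has dimension at least $k+1$.
\end{itemize}
\end{definition}

Most thick wedges come from the following walks. A \emph{trail} from $v_0$ is a non-backtracking walk
\[
v_0,i_1,v_1,\dots,v_{n-1},i_n\qquad(n\ge1)
\]
in the incidence graph such that $p_{v_{k-1}}A_{i_k}p_{v_k}\ne0$ for $k<n$ and $(v_{n-1},i_n)$ is a mark. We say that it \emph{starts with} $i_1$, and we call $d(v_{n-1},i_n)-1$ its \emph{excess}. In particular, a mark is itself a trail.

\begin{lemma}\label{trails}
Let $T_1,T_2$ be finite sets of trails from the same vertex $v$. Assume that no trail in $T_1$ starts with the same hyperedge as a trail in $T_2$, and that the total excess of $T_k$ is at least $k$. Then $\cA$ has a thick wedge.
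\end{lemma}

\begin{proof}
Lift all these trails to the universal cover of the incidence graph, starting from one point $w$ above $v$. The lifts of the trails in $T_k$ form a finite tree $\cT_k$, and $\cT_1\cap\cT_2=\{w\}$. Unfold along the covering map restricted to $\cT_1\cup\cT_2$.

Following a lifted trail to its last hyperedge and returning the same way gives a route from $w$ to $w$ in $\cB_k$. All its letter spaces are nonzero, and the dimension of the middle one is the excess. Different trails give different routes. Now apply \eqref{count} to $\cB_k$.
\end{proof}

\begin{thm}\label{wedge}
If $\cA$ is not light, then it has a thick wedge.
\end{thm}

\begin{proof}
Sending each node $(i,\kappa)$ to $i$ is an immersion of the cluster graph into the incidence graph. Hence a non-backtracking walk in a cluster from one vertex to another, possibly of length zero, followed by a mark at its end, gives a trail. Different choices give different trails.

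Let $K$ be a cluster that violates lightness.

\underline{Case A} \emph{$K$ contains no foot, but has a mark.} Then $K$ is not dihedral and has load at least two. Choose a mark $(v,i)$ of $K$, and if possible one that is not a fork. Consider the trails from $v$ described above, other than $(v,i)$ itself. None of them starts with $i$, since $(v,i)$ is not an edge of $K$.

If $K$ has a cycle, there are infinitely many such trails. If $K$ is a tree, there is one for each further mark. So there is at least one such trail, and there are at least two if $(v,i)$ is a fork.

If $(v,i)$ is a fork, let $T_1=\{(v,i)\}$ and let $T_2$ consist of two of these trails. Otherwise, let $T_2=\{(v,i)\}$ and let $T_1$ consist of one of them. In both cases Lemma \ref{trails} applies.

\underline{Case B} \emph{$K$ contains a foot.} Then $K$ has load at least two. Enlarge $K$ to a graph $\hat K$ by attaching a new leaf at the location of each foot in $K$. Map the leaf that belongs to a fork $(v',i')$ to the vertex $v'$.

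This extends the map on $K$ to an immersion of $\hat K$ into the incidence graph. Indeed, the vertex of a fork is not minimal in the label of that fork, and the two summands of a fork are inequivalent. Moreover, if two neighbours of a node $(j,\kappa)$ map to $v'$ and $v''$, then $p_{v'}A_jp_{v''}\neq0$.

Fix one of the new leaves, and let $(v,i)$ be its fork. Besides this foot, $K$ contains a mark, another foot or a cycle. Accordingly, there is a non-backtracking walk of positive length in $\hat K$ from our leaf to a marked vertex of $K$, to another new leaf, or back to the same leaf.

In the first case, append the mark. In the other two cases, the image of the walk arrives at the vertex $v'$ of a fork $(v',i')$ of a dihedral cluster, and it arrives through $i'$. Continue along the spine of that cluster and append its other fork. No backtracking occurs, because $(v',i')$ is neither an edge of the spine nor the other fork.

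In every case we obtain a trail $\tau\ne(v,i)$ from $v$ that starts with $i$. Put $T_2=\{(v,i),\tau\}$. Let $T_1$ consist of the trail that runs from $v$ along the spine of its own cluster to the other fork. This trail does not start with $i$, so Lemma \ref{trails} applies.

\underline{Case C} \emph{$K$ contains no foot and has no mark.} Then $b_1(K)\ge2$. So $K$ contains a subdivision $K_0$ of a figure eight, a theta graph or a dumbbell. Choose $v\in V\cap K_0$ and two different edges of $K_0$ at $v$.

In each of the three shapes, either edge extends to a non-backtracking walk from $v$ which ends on a cycle not containing the last edge of the walk. For $k=1,2$, let $\cT_k$ be a path that maps onto the $k$-th walk, with a copy of the corresponding cycle attached at its end. Glue $\cT_1$ and $\cT_2$ at their initial points, and call this point $w$. The resulting graph is immersed in $K$, and hence in the incidence graph.

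In $\cT_k$ we can walk from $w$ to the cycle, go around it any positive number of times, and return. This gives infinitely many routes from $w$ to $w$, all with nonzero letter spaces. By \eqref{count}, the unfolding is a thick wedge.
\end{proof}

\begin{lemma}\label{free}
Let $\cB$ be a thick wedge in $\cA$, and let $v$ be the image of $w$. The hypergraph with one vertex and the two labels $N_1,N_2$ is a minor of $\cA$. Moreover, $\iota_w$ induces an embedding
\[
N_1*N_2\subset p_vC^*(\cA)p_v ,
\]
and $N_1,N_2$ are free with respect to $\varphi_v$.
\end{lemma}

\begin{proof}
Contract $\cB_1$ and $\cB_2$ to one hyperedge each. Then unfold so as to delete all vertices except $w$. This gives the required minor, and two applications of Proposition \ref{unfold} give the embedding.

A centred element of $N_k$ is a limit of sums of reduced words from $w$ to $w$ in $\cB_k$. As $\cB_1$ and $\cB_2$ share no hyperedge, alternating products of such words are reduced. So $N_1$ and $N_2$ are free for $\varphi_w$, and $\iota_w$ preserves the states.
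\end{proof}

\subsection{Proof of Theorem \ref{main} and Corollary \ref{sep}}\label{sec_proof}

\begin{proof}[Proof of Theorem \ref{main}]
Whenever $\cA$ is not light, we take $v$, $N_1$ and $N_2$ from Theorem \ref{wedge} and Lemma \ref{free}.

Ad (1): Since $\dim N_1\ge2$, there is a commutative unital subalgebra $N_1'\subset N_1$ with quotient $\C^2$. Since $\dim N_2\ge3$, either $N_2\cong M_2(\C)$, or $N_2$ has a self-adjoint element with at least three points in its spectrum. So there is a unital subalgebra $N_2'\subset N_2$ which is either $M_2(\C)$ or commutative with quotient $\C^3$.

Cutting both labels now gives $\cF_1$ or $\cF_2$ as a minor. The algebra of this minor is a quotient of $N_1'*N_2'$, which embeds in $C^*(\cA)$ by (R1) and Lemma \ref{free}. Apply Proposition \ref{forb_alg}.

Ad (2): Assume (a). Each label is the range of a conditional expectation on the quotient $C^*_r(\cA)$, so it is nuclear (exact). By Theorem \ref{minor_thm} and Proposition \ref{forb_alg}, there is no forbidden minor. This proves (b). Next, (b) implies (c) by (1), and (c) implies (a) by Proposition \ref{pimsner}.

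Ad (3): For light $\cA$, this is Proposition \ref{pimsner}. Suppose that $\cA$ is not light and that the map is injective. Then $\varphi_v$ is faithful on $N_1'*N_2'$. Since $N_1'$ and $N_2'$ are free, $N_1'*N_2'$ is their reduced free product, and it is exact by (R2). But it has $C^*(\F_2)$ as a subquotient, which is a contradiction.

Ad (4): Nuclearity passes to quotients, which gives one direction. Conversely, let $C^*_r(\cA)$ be nuclear. Then all labels are nuclear, so by (2) it suffices to show that $\cA$ is light. Suppose that it is not.

Let $M$ be the weak closure of $C^*_r(\cA)$ in the GNS representation of $\Phi$. It is injective. By $W^*$-faithfulness, it is the amalgamated free product of the von Neumann algebras $M_i\oplus\ell^\infty(V\setminus V_i)$ over $\ell^\infty(V)$, and $\Phi$ is faithful and normal on $M$. Fix a faithful normal state $\mu$ on $\ell^\infty(V)$. The modular group of $\mu\circ\Phi$ fixes the vertex projections and leaves each $M_i$ invariant; see \cite[Section 2]{Ued99}. So it leaves every space $p_{v'}M_ip_{v''}$ invariant. On $p_vMp_v$ it restricts to the modular group of $\varphi_v$.

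Let $Q_k\subset p_vMp_v$ be the weak closure of the image of $N_k$. It is the weakly closed span of the products of spaces $p_{v'}M_ip_{v''}$ along the images of the closed walks at $w$ in $\cB_k$. Hence $Q_k$ is invariant under the modular group. By Takesaki's theorem \cite{Tak}, $Q_1\vee Q_2$ is the range of a conditional expectation on $p_vMp_v$. It is therefore injective.

On the other hand, $Q_1$ and $Q_2$ are free for the faithful normal state $\varphi_v$, and $\dim Q_k\ge k+1$. This contradicts (R4).
\end{proof}

\begin{proof}[Proof of Corollary \ref{sep}]
Isolated vertices contribute direct summands $\C$, so we may discard them. For $X\in C_v$, let $A_X$ be the $C^*$-algebra of the graph with edge set $X$ and vertex set $V_X=\{v\}\cup r(X)$. It is nuclear. These labels define a hypergraph $\cA$ with $V=E^0$ and $I=C$, and $C^*(\cA)=C^*(E,C)$ by \cite[Section 3]{AG}.

The projections $p_w$ with $w\in V_X\setminus\{v\}$ are minimal and pairwise inequivalent in $A_X$. If $X$ is infinite or contains a loop, then $d(v,X)=\infty$. Otherwise $p_vA_Xp_v=\bigoplus_wM_{n_w}(\C)$, where $n_w$ is the number of edges in $X$ with range $w$. Thus $d(v,X)=1$ exactly when $X$ is a single edge that is not a loop. Similarly, $(v,X)$ is a fork exactly when $X=\{e,f\}$ with $v,r(e),r(f)$ distinct. Its summands are then equivalent to $p_{r(e)}$ and $p_{r(f)}$.

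It follows that the clusters containing a vertex correspond to the components $K$ of $U$. The edges of $K$ are subdivided, its loops become marks that are not forks, and some leaves are added. The classes in $C(K)$ are the remaining marks. So the load is $\ell(K)$ plus the number of feet.

If $\cA$ is light, the exceptional components are exactly the dihedral clusters, and (1) follows. Conversely, (1) forces both classes of an exceptional component to be forks, so that $\cA$ is light. Hence (1)--(4) are equivalent by Theorem \ref{main}(1) and (2).

Now let $(E,C)$ be finitely separated. By \cite[Definition 3.5]{AG}, we have $C^*_{\mathrm{red}}(E,C)=C^*_r(\cA)$ for the faithful expectations given by
\[
E_X(\gamma\nu^*)=\delta_{\gamma,\nu}\,|X|^{-|\gamma|}\,p_{s(\gamma)}
\]
on paths $\gamma,\nu$ with $r(\gamma)=r(\nu)$. This weighting is balanced.

Let $\omega$ be the sum of the coordinates of $E_X$. The formula gives $\omega(ex)=|X|^{-1}\omega(xe)$ for $e\in X$ and $x\in A_X$. So $\omega$ is a KMS functional for the gauge action, and a trace if $|X|=1$. Therefore the weighting is $W^*$-faithful. Theorem \ref{main}(3) and (4) give the equivalence with (5) and (6).
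\end{proof}

\section{Examples}\label{sec_ex}

\begin{example}\label{ex_dihedral}
Let $E$ have one vertex $v$ which emits four edges to four different sinks, and let $C_v$ consist of two classes of size two. Condition (1) of Corollary \ref{sep} holds. So $C^*(E,C)=C^*_{\mathrm{red}}(E,C)$ is nuclear. In fact it is Morita equivalent to $\C^2*\C^2$.

This algebra does not have real rank zero, and its primitive ideal space contains no circle. A graph $C^*$-algebra either satisfies Condition (K) and has real rank zero, or has a circle in its primitive ideal space \cite{HS03,HS04}. So $C^*(E,C)$ is not even Morita equivalent to a graph $C^*$-algebra. This contradicts the two assertions of \cite{Dun13} mentioned in the introduction.
\end{example}

\begin{example}
Consider the full $C^*$-algebra of
\[
\mathrm{PGL}_2(\Z)=S_3*_{\Z_2}(\Z_2\times\Z_2).
\]
Its hypergraph has two vertices, and all four incidences are forks. So each vertex on its own forms a dihedral cluster, just as in Example \ref{ex_dihedral}. However, the two-dimensional representation of $S_3$ is the location of two feet. The hypergraph is therefore not light, in agreement with the non-amenability of the group. This shows that the feet cannot be left out of the load.
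\end{example}

\begin{example}
Let a finite-dimensional algebra $D$ be unitally embedded in $M_m(\C)$ and $M_n(\C)$. Let $a_v$ and $b_v$ be the multiplicities of its simple summands. There are two nodes and no forks. Counting loads shows that $M_m(\C)*_DM_n(\C)$ is nuclear if and only if
\begin{itemize}
\item $D$ has at most two simple summands,
\item $\min(a_v,b_v)=1$ for every $v$,
\item each of the vectors $a$ and $b$ has at most one entry greater than one.
\end{itemize}
In all other cases it is not exact.
\end{example}

\begin{example}
Let $A$ and $B$ be copies of the Toeplitz algebra, amalgamated over $\C p_1\oplus\C p_2$. Suppose that $p_1$ is a rank one projection in $A$ and that $p_2$ is one in $B$. Then each vertex has exactly one mark, and the two vertices lie in different clusters. So the free product is nuclear, and it agrees with the reduced product for every weighting. If instead $p_1$ has rank one in both factors, then the second vertex has two marks that are not forks. In this case the free product is not exact.
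\end{example}

\section{Problems}\label{sec_prob}

\begin{problem}
Theorem \ref{main}(4) assumes $W^*$-faithfulness, and some assumption of this kind is needed. Indeed, a reduced free product of two nuclear algebras is nuclear when one of the states is pure \cite{Oza}. For arbitrary expectations with faithful GNS representations, let $s_i\in M_i$ be the support of $E_i$. Is the reduced product of nuclear labels nuclear exactly when the hypergraph with labels $s_iM_is_i$ is light?
\end{problem}

\begin{problem}
Let $A$, $B$ and $D$ be nuclear, where $D$ is a common subalgebra of $A$ and $B$ that need not be finite-dimensional. Must $A*_DB$ either be nuclear or have $C^*(\F_2)$ as a subquotient? Full crossed products by $\F_2$ are of this form. So a criterion would have to combine loads with amenability of actions.
\end{problem}

\end{document}
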